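\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title[Scale-invariant Bak--Sneppen avalanches]{Scale-Invariant
Bak--Sneppen Avalanches in Dimensions One, Two and Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

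\begin{abstract}
We construct a self-similar solution of the avalanche hierarchy equation
of the isotropic Bak--Sneppen model in \(\R^d\), for \(d=1,2,3\).
The solution describes the range and the duration of an avalanche
jointly, with no closure assumption. It has the scaling form predicted by
Paczuski, Maslov and Bak, with pure power laws at the critical level.
Its avalanches have positive volume, hyperscaling holds, and the exponent
of the mean duration is strictly larger than its mean-field value.

The proof is nonperturbative. We obtain approximate profiles from a fixed
point theorem and show that, below dimension four, they cannot degenerate
to the mean-field solution. Rotation invariance makes the equation weakly
continuous, and a recurrence argument shows that the weak limit is carried
by sets. Uniqueness of the solution, and convergence of the lattice model
to it, are not proved.
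\end{abstract}

\maketitle

\section{Introduction and main results}

In the Bak--Sneppen model \cite{BS}, the sites of \(\Z^d\) hold
fitnesses, and the lowest one is repeatedly resampled together with its
\(2d\) neighbours. Take the resampled values to be exponential. A
\(t\)-avalanche begins with an update at the origin, in a background above
\(t\), and ends when no fitness is below \(t\). It has a range \(A\) and a
duration \(z\), and there is a single critical level \(t_c\) beyond which
it can be infinite \cite{MZ,H}. The scaling theory of Paczuski, Maslov and
Bak \cite{PMB} postulates that, as \(t\uparrow t_c\),
\begin{equation}\label{eq:ansatz}
\Pp(z>v)\approx v^{1-\tau}\,G\bigl(v\,(t_c-t)^{1/\sigma}\bigr).
\end{equation}
It also postulates that avalanches of linear size \(L\) last a time \(L^D\)
and, in low dimension, are \emph{compact}, meaning that their volume is of
order \(L^d\).

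The dependence on \(t\) is governed by an exact equation. When the level
rises by \(dt\), each site of the range starts an independent
\(t\)-avalanche with probability \(dt\); see \cite{Maslov} and, for a
proof, \cite[Section~2]{H}. The joint law \(\nu_t\) of \((A,z)\) thus solves
\begin{equation}\label{eq:hierarchy}
\frac{d}{dt}\nu_t(\varphi)=Q(\nu_t)(\varphi),
\end{equation}
where \(\nu(\varphi)\) denotes \(\int\varphi\,d\nu\) and
\[
Q(\nu)(\varphi):=\iint\!\int_A
\bigl[\varphi\bigl(A\cup(x+A'),z+z'\bigr)-\varphi(A,z)\bigr]
\,dx\,\nu(dA,dz)\,\nu(dA',dz').
\]
On the lattice, \(dx\) is counting measure. At large scales it becomes
Lebesgue measure, and the renormalized law becomes an infinite measure.
The scaling theory therefore rests on the assumption that
\eqref{eq:hierarchy} has a self-similar solution in \(\R^d\), that is, a
renormalization fixed point.

To our knowledge, no such solution has been constructed for the isotropic
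model in any dimension. When overlaps are ignored, the model is solvable
and the mean duration diverges with exponent \(\gamma=1\) \cite{dB}.
Approximate real-space renormalization schemes exist for \(d=1\)
\cite{Marsili}. Marsili, De Los Rios and Maslov \cite{MDM} close the
equation by replacing the volume with a power of the duration, and expand
around the mean-field solution; in their approach the power is an input
and the geometry is lost. In the one-sided model on \(\Z\) the range obeys
a closed scalar equation \cite{MDMZ}, from which H\'enard \cite{H1} proves
lower bounds on the critical tail. In dimension three, even the
qualitative picture has been disputed: avalanches are reported to be
fractal in \cite{DMV} and compact in \cite{BP}.

We work with Borel subsets of \(\R^d\) modulo null sets. A solution of
\eqref{eq:hierarchy} must satisfy the equation, integrated in \(t\), for
every \(\varphi\) which vanishes at \((\varnothing,0)\) and is Lipschitz
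for the distance \(|A\triangle A'|+|z-z'|\). The critical level is shifted
to \(t=0\).

\begin{theorem}[Self-similar solution]\label{thm:main}
Let \(d\in\{1,2,3\}\). There exist \(a\in[1/4,1)\), \(b>a\), and an
\(O(d)\)-invariant measure \(\nu\) on pairs \((A,z)\) with
\(0<|A|<\infty\) and \(z>0\), such that
\[
\nu(|A|)=1,\qquad
\nu\Bigl(z^p+\int_A|x|^p\,dx\Bigr)<\infty\quad(p\ge1),
\]
and the following holds. Put \(\theta:=b/d\) and \(\rho:=1+b-a\). Then
\begin{equation}\label{eq:selfsimilar}
\nu_t(\varphi):=e^{(a-b)s}\int\varphi(e^{\theta s}A,e^{\rho s}z)\,\nu(dA,dz),
\qquad e^{-as}=a|t|,
\end{equation}
solves \eqref{eq:hierarchy} for \(t\in(-\infty,0)\). If \(d=1\), the sets
\(A\) are intervals containing the origin.
\end{theorem}

The avalanches of this solution are compact in the above sense, since
their volume scales as the \(d\)-th power of their linear size. The usual
exponents are
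\[
\gamma:=\frac1a,\qquad \sigma:=\frac a\rho,\qquad
\tau:=1+\frac{b-a}\rho,\qquad D:=\frac\rho\theta .
\]
They satisfy the relations \(\tau=1+d/D-\sigma\) and
\(\gamma=(2-\tau)/\sigma\) of \cite{PMB}, and \eqref{eq:selfsimilar} gives
\(\nu_t(|A|)=\gamma/|t|\) and \(\nu_t(z)=\mathrm{const}\cdot|t|^{-\gamma}\).
Our second result shows that \eqref{eq:ansatz} holds exactly, with a
nondegenerate power law at \(t=0\).

\begin{theorem}[Power laws and anomalous exponents]\label{thm:power}
The solution constructed for Theorem~\ref{thm:main} satisfies, for
\(t<0\) and \(v>0\),
\[
\nu_t(z>v)=v^{1-\tau}G\bigl(v|t|^{1/\sigma}\bigr),\qquad
\nu_t(|A|>v)=v^{a/b-1}\widetilde G\bigl(v|t|^{b/a}\bigr).
\]
The functions \(G\) and \(\widetilde G\) have finite positive limits at
zero and decay faster than every power at infinity. Moreover
\(\gamma\le4\), and
\begin{equation}\label{eq:gamma}
\gamma\ge\tfrac32\quad(d=1),\qquad
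\gamma\ge\tfrac87\quad(d=2),\qquad
\gamma\ge1.03\quad(d=3).
\end{equation}
\end{theorem}

\begin{remark}
These are statements about the continuum equation. They show that the
scaling ansatz, compactness and a non-mean-field exponent can all be
realized by the exact hierarchy, including for \(d=3\). They do not show
that the solution is unique up to scaling, or that lattice avalanches
converge to it. The Monte Carlo values quoted in \cite{MDM} correspond to
\(\gamma\approx2.7\) for \(d=1\) and \(\gamma\approx1.7\) for \(d=2\),
which is consistent with \eqref{eq:gamma}.
\end{remark}

\subsection{Proof strategy}

The exponents are unknowns of the problem, and rescaled sets have no
evident compactness. Three ideas deal with these difficulties.

\medskip\noindent
\textbf{1. Approximate profiles: feedback and recycling.}
We replace sets by functions with values in \([0,1]\) and consider one
small step of the rescaled evolution. The rates at which lengths and
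durations are contracted depend on the current state. Avalanches that
become too small are removed, and their volume is returned in the form of
unit balls. This map has a fixed point.

\medskip\noindent
\textbf{2. Nondegeneracy: volume against space.}
A lower bound on the volume created by a graft shows that the recycling
flux vanishes in the limit. It also leaves only two possibilities: either
none of the volume is carried by infinitesimal avalanches, or all of it
is. In the second case overlaps disappear, and \(a=1\). The Laplace
transform of the volume then forces \(b\ge2\), while the spatial variance
forces \(b\le d/2\). This is impossible for \(d\le3\).

\medskip\noindent
\textbf{3. Passing to the limit: rotations and recurrence.}
The union of two sets is not weakly continuous. It becomes so when one of
them is rotated at random and the translation is integrated out. We thus
obtain an exact solution, possibly carried by functions with values
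strictly between \(0\) and \(1\). Every overlap reduces the integral of
\(f(1-f)\) relative to the volume, and self-similarity then forces this
integral to vanish.

\subsection{Methodological perspective}

Self-similar profiles of non-gelling coagulation equations were obtained
by fixed point arguments in rescaled variables in \cite{EMR,FL}, and we
follow that general plan. In those works the exponents are fixed by
homogeneity and conservation of mass. Our problem resembles gelation,
where they are not; see \cite{BNV} for the diagonal kernel.

Two tools come from H\'enard's proof of sharpness on the lattice.
Lemma~\ref{lem:creation} is a continuum form of \cite[Lemma~3.2]{H}, with
the same ordering argument. We also use the transform
\(1-e^{-\lambda|A|}\), and its comparison with the Burgers equation, as in
\cite[Sections~3 and~5]{H}; see \cite{MP} for its role in coagulation.
The recycling step is analogous to the return processes used for
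quasi-stationary laws \cite{FKMP}, and Section~\ref{sec:solid} uses an
inequality of Doeblin--Fortet type.

\subsection{Organization of the paper}

Section~\ref{sec:basic} introduces the relaxed state space.
Section~\ref{sec:approx} constructs approximate profiles, and
Section~\ref{sec:estimates} bounds them uniformly. We take the limit in
Section~\ref{sec:limit} and show in Section~\ref{sec:solid} that it lives
on sets. Both theorems are concluded in Section~\ref{sec:power}.

\section{Relaxed avalanches and basic estimates}\label{sec:basic}

Let \(\cF\) be the set of integrable functions \(f:\R^d\to[0,1]\), modulo
null sets. Write \(|f|:=\int f\) and \(\langle f,w\rangle:=\int fw\). With
the topology of weak convergence of the finite measures \(f\,dx\), the
space \(\cF\) is Polish, \(|f|\) is continuous, and the Borel sets are
those of \(L^1\). The state space is
\[
\cX:=(\cF\setminus\{0\})\times[0,\infty).
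\]
For \(\omega=(f,z)\) and \(\omega'=(g,z')\), put
\begin{align*}
\omega\cup_x\omega'&:=\bigl(f+(1-f)\,g(\cdot-x),\,z+z'\bigr),\\
Q(\nu)(\varphi)&:=\iiint f(x)
\bigl[\varphi(\omega\cup_x\omega')-\varphi(\omega)\bigr]
\,dx\,\nu(d\omega)\,\nu(d\omega').
\end{align*}
On indicator functions this is the previous definition. We write \(B_r\)
for the closed centred ball of radius \(r\). When \(d=1\), all measures on
\(\cX\) are understood to be carried by indicators of intervals containing
the origin. This class is closed and stable under grafting, and on it weak
convergence implies \(L^1\) convergence.

A \emph{test function} is a function on \(\cF\times[0,\infty)\) which
vanishes at \((0,0)\) and is Lipschitz for \(\|f-g\|_1+|z-z'|\). For such a
function, the bracket in \(Q\) is bounded by a constant times \(|g|+z'\).
A \emph{cylinder function} is a test function
\[
F(\langle f,w_1\rangle,\ldots,\langle f,w_k\rangle,z),
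\]
where \(w_i\in C_c^\infty(\R^d)\) and \(F\) is smooth with bounded first
and second derivatives. Given \(\theta\) and \(\rho\), set
\[
S_s(f,z):=\bigl(f(e^{-\theta s}\,\cdot),e^{\rho s}z\bigr),\qquad
\cD\varphi(f,z):=\frac d{ds}\Big|_{s=0}\varphi\bigl(f(e^{-s}\,\cdot),z\bigr).
\]
Thus \(\cD\langle f,w\rangle=\langle f,d\,w+x\cdot\nabla w\rangle\) and
\(\cD|f|=d\,|f|\).

\begin{lemma}[Creation of volume]\label{lem:creation}
Let \(C(f,g):=\iint f(x)g(y)(1-f(x+y))\,dx\,dy\). For all \(f,g\in\cF\),
\[
C(f,g)+C(g,f)\ge\tfrac12|f||g|.
\]
\end{lemma}

\begin{proof}
Put \(u=|f|\) and \(v=|g|\), and let \(v_\pm\) be the integral of \(g\)
over \(\{\pm y_1>0\}\). With \(I(x):=\int_{\{y_1>x_1\}}f(y)\,dy\),
\[
\int_{\{y_1>0\}}g(y)(1-f(x+y))\,dy\ge(v_+-I(x))_+ .
\]
The image of \(f\,dx\) under \(I\) is Lebesgue measure on \([0,u]\).
Treating the other half-space likewise and using convexity, we get
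\[
C(f,g)\ge\sum_\pm\int_0^u(v_\pm-r)_+\,dr\ge2\int_0^u(v/2-r)_+\,dr .
\]
The last expression is \(v^2/4\) if \(v\le2u\), and \(u(v-u)\) otherwise.
If \(1/2\le v/u\le2\), the claim follows from \(u^2+v^2\ge2uv\). If
\(v>2u\), then \(C(f,g)\ge uv/2\), and the remaining case is symmetric.
\end{proof}

For \(d\ge2\), let \(j(r)\) be the average of \(e^{iru_1}\) over unit
vectors \(u\). The classical decay of this Bessel function says that
\(j^*(r):=\sup_{r'\ge r}|j(r')|\) tends to zero as \(r\to\infty\).

\begin{lemma}[Spherical averages]\label{lem:sphere}
Let \(d\ge2\), \(f\in\cF\) and \(r,K>0\). For \(\xi\in\R^d\), with Haar
probability measure on \(O(d)\),
\begin{equation}\label{eq:sphere1}
\int|\hat f(O\xi)|^2\,dO\le|f||B_r|+|f|^2j^*(r|\xi|).
\end{equation}
For every radial probability density \(\mu\),
\begin{equation}\label{eq:sphere2}
\iint_{\{|y|>r\}}f(x)f(x+y)\mu(y)\,dx\,dy
\le|f|\bigl(\min\{1,|f||B_K|\}+j^*(rK)\bigr).
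\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:sphere1} equals
\(\iint f(x)f(y)j(|\xi||x-y|)\,dx\,dy\). Split it at \(|x-y|=r\).

The left side of \eqref{eq:sphere2} is at most \(|f|\). It also equals
\((2\pi)^{-d}\int|\hat f|^2\hat\mu_r\), where \(\mu_r=\mu\1_{B_r^c}\). On
\(B_K\), bound the integrand by \(|f|^2\). Outside \(B_K\), use
\(|\hat\mu_r|\le j^*(rK)\) and \(\|f\|_2^2\le|f|\).
\end{proof}

For a measure \(\nu\) on \(\cX\), write \(\bar\nu:=(|f|+z)\nu\).

\begin{lemma}[Weak continuity]\label{lem:continuity}
Let \(\nu_n,\nu\) be \(O(d)\)-invariant, and suppose that
\(\bar\nu_n\to\bar\nu\) weakly as finite measures on \(\cX\). Then
\(Q(\nu_n)(\varphi)\to Q(\nu)(\varphi)\) for every cylinder function
\(\varphi\).
\end{lemma}

\begin{proof}
We have \(Q(\nu)(\varphi)=\iint\Psi\,d\bar\nu\,d\bar\nu\), with the bounded
kernel
\[
\Psi(\omega,\omega'):=
\frac{\int f(x)[\varphi(\omega\cup_x\omega')-\varphi(\omega)]\,dx}
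{(|f|+z)(|g|+z')} .
\]
On intervals \(\Psi\) is continuous, which settles the case \(d=1\).

Let \(d\ge2\). Take a smooth radial mollifier \(\varrho\), put
\(g^\delta:=g*\varrho_\delta\), and define \(\Psi^\delta\) by grafting
\(g^\delta\) instead of \(g\). Weak convergence of \(g\) gives locally
uniform convergence of \(g^\delta\). Hence \(\Psi^\delta\) is continuous,
and it has the same bound as \(\Psi\). It remains to show that
\(\iint|\Psi-\Psi^\delta|\,d\bar\nu_n\,d\bar\nu_n\to0\) as \(\delta\to0\),
uniformly in \(n\), and likewise for \(\bar\nu\).

By tightness we may restrict the integral to \(|f|,|g|\in[1/M,M]\). There,
the Cauchy--Schwarz inequality in \(x\) and Plancherel's formula give
\[
|\Psi-\Psi^\delta|^2\le C_M\sum_i\int
|\widehat{v_i}(\xi)|^2\,|\hat g(\xi)|^2\,|1-\hat\varrho(\delta\xi)|^2\,d\xi,
\qquad v_i:=(1-f)w_i .
\]
By invariance, we may average over rotations of \(g\). Since
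\(\|v_i\|_2\le\|w_i\|_2\), the average of the right side is at most a
constant times
\[
\sup_\xi\ |1-\hat\varrho(\delta\xi)|^2\int|\hat g(O\xi)|^2\,dO .
\]
By \eqref{eq:sphere1}, the last integral tends to zero as
\(|\xi|\to\infty\), uniformly for \(|g|\le M\). The supremum therefore
tends to zero with \(\delta\), uniformly in \(g\).
\end{proof}

\section{Approximate profiles}\label{sec:approx}

For a large integer \(n\), consider the compact set
\[
\cX_n:=\{(f,z)\in\cX:\ f=0\text{ outside }B_n,\ |f|\ge1/n,\ z\le n\}.
\]
Define \(Q_n\) as \(Q\), except that the result of a graft is
\[
\bigl((f+(1-f)g(\cdot-x))\1_{B_n},\ z+z'-zz'/n\bigr).
\]
This point belongs to \(\cX_n\), and both of its coordinates are at least
those of \((f,z)\). Let \(\omega_*:=(\1_B,1)\), where \(B\subset B_1\) is
the centred ball of volume one. To a measure \(\nu\) on \(\cX_n\) we
associate
\begin{equation}\label{eq:feedback}
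a:=Q_n(\nu)(|f|),\quad
\theta:=\frac1{8d}+\nu\bigl(\langle f,|x|^2\rangle\bigr),\quad
b:=d\theta,\quad \rho:=\nu(z).
\end{equation}
Finally, put \(k(u):=(1-e^{-u})/u\), with \(k(0):=1\), and
\[
\varphi_\lambda(f):=|f|\,k(\lambda|f|)=\frac{1-e^{-\lambda|f|}}\lambda .
\]

\begin{proposition}[Approximate stationarity]\label{prop:approx}
For all large \(n\), there are an \(O(d)\)-invariant measure \(\nu_n\) on
\(\cX_n\) with \(\nu_n(|f|)=1\), and a measure \(\kappa_n\) on
\(\{|f|\le2/n\}\), with the following properties. The parameters
\eqref{eq:feedback} of \(\nu_n\) satisfy \(0\le a_n\le1\) and
\(\rho_n>0\), and with \(\eps_n:=\kappa_n(|f|)\),
\begin{multline}\label{eq:balance}
(a_n-b_n)\nu_n(\varphi)
+\nu_n\bigl(\theta_n\cD\varphi+\rho_nz\partial_z\varphi\bigr)\\
=Q_n(\nu_n)(\varphi)+\eps_n\varphi(\omega_*)-\kappa_n(\varphi)+o(1).
\end{multline}
This holds for cylinder functions, for \(z^p\) with \(p\ge1\) an integer,
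for \(\langle f,w\rangle\) with \(w\) smooth and its derivatives of
polynomial growth, and for \(\varphi_\lambda\) uniformly in \(\lambda>0\).
It holds with remainder \(o(\rho_n)\) for \(z\beta(|f|)\), when \(\beta\)
is smooth and \(\beta'\) has compact support.
\end{proposition}

\begin{proof}
Let \(\mathcal M_n\) be the set of \(O(d)\)-invariant measures on \(\cX_n\)
with \(\nu(|f|)=1\). These have mass at most \(n\), so \(\mathcal M_n\) is
convex and weakly compact. Put \(h:=e^{-n}\), and fix a continuous
\(\chi:[0,\infty)\to[0,1]\) equal to \(0\) on \([0,1]\) and to \(1\) on
\([2,\infty)\). For \(\nu\in\mathcal M_n\), with parameters
\eqref{eq:feedback}, define
\begin{gather*}
\nu^{(1)}:=\nu+hQ_n(\nu),\qquad
\nu^{(2)}:=e^{bh}(S_{-h})_*\nu^{(1)},\\
\kappa:=h^{-1}\bigl(1-\chi(n|f|)\bigr)\nu^{(2)},\qquad
\eps:=\kappa(|f|),\qquad
T\nu:=\frac{\nu^{(2)}-h\kappa+h\eps\,\delta_{\omega_*}}{1+ha}.
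\end{gather*}
The jump rate in \(Q_n\) is at most \(n|B_n|\), so \(\nu^{(1)}\ge\nu/2\)
for large \(n\). A graft adds volume between \(0\) and \(|g|\), so
\(0\le a\le1\). Moreover \(\nu^{(2)}(|f|)=\nu^{(1)}(|f|)=1+ha\). Hence
\(T\) maps \(\mathcal M_n\) into itself.

The proof of Lemma~\ref{lem:continuity} applies to \(Q_n\) when the
\(w_i\) are supported in \(B_n\). These cylinder functions, together with
the constants, span a dense subspace of \(C(\cX_n)\), and the signed
measures \(Q_n(\nu)\) have total variation at most \(2n\). Thus
\(\nu\mapsto Q_n(\nu)\) is weakly continuous, and so is \(T\). The
Schauder--Tychonoff theorem gives a fixed point \(\nu_n\).

If \(\eps_n=0\), then \(\nu_n\) is proportional to \(\nu^{(2)}\). This is
impossible, because the essential infimum of \(|f|\) is strictly smaller
under \(\nu^{(2)}\) than under \(\nu_n\). So \(\nu_n\) charges
\(\omega_*\), and \(\rho_n>0\).

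With \(\varphi^h:=e^{b_nh}\varphi\circ S_{-h}\), the fixed point equation
reads
\[
(1+ha_n)\nu_n(\varphi)=\nu_n(\varphi^h)+hQ_n(\nu_n)(\varphi^h)
+h\eps_n\varphi(\omega_*)-h\kappa_n(\varphi).
\]
For the listed functions, the first two derivatives of \(\varphi^h\) in
\(h\) are bounded on \(\cX_n\) by a power of \(n\). The bound is uniform in
\(\lambda\), because \(s\mapsto k(e^s)\) has bounded derivatives. Taylor's
formula gives \eqref{eq:balance} with remainder \(O(e^{-n}n^C)\). The
function \(z\beta(|f|)\) is linear in \(z\), so its remainder has the
additional factor \(\nu_n(z)=\rho_n\).
\end{proof}

\section{Uniform estimates}\label{sec:estimates}

The one-point function \(\mu_n(x):=\nu_n(f(x))\) is a radial probability
density. Let \(X_n,X_n'\) be independent with this density, and put
\(V_n:=\E|X_n|^2\), so that \(\theta_n=1/(8d)+V_n\). If \(\varphi\) depends
only on \(f\) and is \(1\)-Lipschitz, then
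\begin{equation}\label{eq:truncation}
|Q_n(\nu_n)(\varphi)-Q(\nu_n)(\varphi)|
\le\Pp(|X_n+X_n'|>n)\le2V_n/n^2\le2 .
\end{equation}

Under the probability measure
\(f(x)\,dx\,\nu_n(d\omega)\,|g|\,\nu_n(d\omega')\), define
\[
U_n:=|f|,\qquad U_n':=|g|,\qquad
Y_n:=\frac1{|g|}\int g(y)(1-f(x+y))\,dy\in[0,1].
\]
Thus \(U_n,U_n'\) are independent size-biased volumes, and \(Y_n\) is the
fraction of the graft which is new. Set
\begin{gather*}
m_n(\lambda):=\E k(\lambda U_n)=\nu_n(\varphi_\lambda),\qquad
\hat m_n(\lambda):=\E e^{-\lambda U_n},\\
J_n(\lambda):=\E\bigl[e^{-\lambda U_n}Y_n\,k(\lambda U_n'Y_n)\bigr]
=Q(\nu_n)(\varphi_\lambda).
\end{gather*}
Since \(y\mapsto yk(uy)\) is increasing, \(0\le J_n\le m_n\hat m_n\).
Equation \eqref{eq:balance} for \(\varphi_\lambda\) becomes, uniformly in
\(\lambda\),
\begin{equation}\label{eq:volume}
(a_n-b_n)m_n+b_n\hat m_n
=J_n+\eps_nk(\lambda)-\kappa_n(\varphi_\lambda)+O(V_n/n^2)+o(1),
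\end{equation}
where \(\eps_nk(2\lambda/n)\le\kappa_n(\varphi_\lambda)\le\eps_n\).

\begin{lemma}[Moments]\label{lem:moments}
The sequences \(\eps_n\), \(\theta_n\), \(\E|X_n|^p\) and \(\nu_n(|f|^p)\)
are bounded for every \(p\ge1\).
\end{lemma}

\begin{proof}
For even \(p\), apply \eqref{eq:balance} to \(\langle f,|x|^p\rangle\):
\begin{equation}\label{eq:space}
(a_n+p\theta_n)\E|X_n|^p\le\E|X_n+X_n'|^p+\eps_n+o(1).
\end{equation}
For \(p=2\), this gives \(2V_n^2\le2V_n+\eps_n+o(1)\). Equation
\eqref{eq:volume} at \(\lambda=2\) gives
\[
\eps_n\bigl(k(4/n)-k(2)\bigr)\le b_n+3+o(1),
\]
so \(\eps_n\le C(1+V_n)\). Together these inequalities bound \(V_n\),
\(\theta_n\) and \(\eps_n\).

Now take \(p\ge24d\) even, so that \(p\theta_n\ge3\). Use
\[
(u+v)^p\le u^p+v^p+C_p(u^{p-1}v+uv^{p-1})
\]
and Jensen's inequality in \eqref{eq:space}. This gives
\(\E|X_n|^p\le C(\E|X_n|^p)^{1-1/p}+C\), so all spatial moments are
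bounded. Among functions in \(\cF\) of given integral, a centred ball
minimizes \(\langle f,|x|^p\rangle\). Hence
\(|f|^{1+p/d}\le C\langle f,|x|^p\rangle\), which bounds the moments of
the volume.
\end{proof}

We pass to a subsequence along which \(a_n,\theta_n,b_n,\eps_n,V_n\)
converge, and \(X_n\) and \((U_n,U_n',Y_n)\) converge in law. Limits are
denoted by dropping the index. By Lemma~\ref{lem:moments} and
\eqref{eq:truncation}, \(V=\E|X|^2\) and \(a=\E Y\).

\begin{lemma}[Dichotomy]\label{lem:dichotomy}
We have \(a\ge1/4\), \(\eps=0\), and \(p_0:=\Pp(U=0)\in\{0,1\}\).
\end{lemma}

\begin{proof}
For bounded continuous \(\beta\ge0\), Lemma~\ref{lem:creation} and
symmetrization give
\[
\E[Y_n\beta(U_n)\beta(U_n')]\ge\tfrac14\bigl(\E\beta(U_n)\bigr)^2 .
\]
This passes to the limit. Taking \(\beta=1\) gives \(a\ge1/4\). Letting
\(\beta\) increase to \(\1_{(0,\infty)}\) gives
\(\E[Y;U>0,U'>0]\ge(1-p_0)^2/4\). The inequality \(YU'\ge U'-U\) also
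passes to the limit, so \(Y=1\) on \(\{U=0<U'\}\). With
\(q_0:=\E[Y;U=U'=0]\le p_0^2\), we obtain
\begin{equation}\label{eq:alower}
a\ge q_0+p_0(1-p_0)+\tfrac14(1-p_0)^2 .
\end{equation}

In \eqref{eq:volume}, let first \(n\to\infty\) and then
\(\lambda\to\infty\). Both \(m\) and \(\hat m\) tend to \(p_0\), and \(J\)
tends to \(q_0\). Thus \(ap_0=q_0-\eps\). Multiplying \eqref{eq:alower} by
\(p_0\) and substituting, we find
\[
\eps+\tfrac14p_0(1-p_0)^2\le(1-p_0)(q_0-p_0^2)\le0. \qedhere
\]
\end{proof}

The next lemma is the only place where we use \(d\le3\).

\begin{lemma}[Bounds on the exponents]\label{lem:exponents}
We have \(b\ge a\) and \(V>0\), and \(\gamma=1/a\) satisfies
\eqref{eq:gamma}. In particular, \(a<1\).
\end{lemma}

\begin{proof}
Since \(\eps_n\to0\), equation \eqref{eq:volume} gives
\[
b_n(m_n-\hat m_n)\ge m_n(a_n-\hat m_n)-o(1),
\]
uniformly in \(\lambda\). Fix \(\eta\in(0,1)\). As \(m_n\) decreases
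continuously from \(1\) to \(0\), we can choose \(\lambda_n\) with
\(m_n(\lambda_n)=1-\eta\). The inequalities
\(e^{-u}\le k(u)\le(1+e^{-u})/2\) show that \((m_n-\hat m_n)(\lambda_n)\)
lies in \([0,\min\{\eta,1-\eta\}]\). Any limit point \(\delta\) of this
sequence satisfies
\begin{equation}\label{eq:delta}
b\delta\ge(1-\eta)(a-1+\eta+\delta).
\end{equation}
Using \(0\le\delta\le1-\eta\), we get \(b\ge a-1+\eta\), and hence
\(b\ge a\ge1/4\). Therefore \(V=\theta-1/(8d)\ge1/(8d)\). We may now divide
\eqref{eq:space}, for \(p=2\), by \(V_n\). This gives \(a+2\theta\le2\),
that is,
\begin{equation}\label{eq:bupper}
b\le\tfrac d2(1+\alpha^2),\qquad\alpha:=\sqrt{1-a}.
\end{equation}

If \(\eta>\alpha^2\), then \eqref{eq:delta} reads
\((b-1+\eta)\delta\ge(1-\eta)(\eta-\alpha^2)>0\). Using \(\delta\le\eta\),
we deduce that
\[
b\ge(1-\eta)\bigl(2-\alpha^2/\eta\bigr).
\]
If \(a\le1/2\), then \eqref{eq:gamma} is clear. Otherwise take
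\(\eta=\alpha/\sqrt2\), or let \(\eta\to0\) if \(\alpha=0\). Together with
\eqref{eq:bupper}, this gives
\[
(\sqrt2-\alpha)^2\le\tfrac d2(1+\alpha^2).
\]
For \(d=1,2,3\) respectively, \(\alpha\) is thus at least
\(2\sqrt2-\sqrt5\), \(1/(2\sqrt2)\) and \(3-2\sqrt2\). Since
\(\gamma=1/(1-\alpha^2)\), we obtain \eqref{eq:gamma}.
\end{proof}

\begin{lemma}[Macroscopic volumes]\label{lem:macro}
We have \(p_0=0\).
\end{lemma}

\begin{proof}
Suppose that \(p_0=1\). If \(d=1\), a point of an interval containing the
origin has modulus at most the length of that interval. Hence \(X=0\),
which contradicts \(V>0\).

Let \(d\ge2\). Integrate \eqref{eq:sphere2} against \(\nu_n\), and let
\(n\to\infty\) and then \(K\to\infty\). Since \(U_n\to0\) in probability,
we find that, for every \(r>0\),
\begin{equation}\label{eq:nooverlap}
\nu_n\Bigl(\iint_{\{|y|>r\}}f(x)f(x+y)\mu_n(y)\,dx\,dy\Bigr)\longrightarrow0.
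\end{equation}
Take a smooth \(w:\R^d\to[0,1]\) equal to \(0\) near the origin and to
\(1\) outside \(B_1\), and put \(w_r:=w(\cdot/r)\). We have
\[
Q(\nu_n)(\langle f,w_r\rangle)
=\nu_n\Bigl(\iint f(x)\mu_n(y)w_r(x+y)(1-f(x+y))\,dx\,dy\Bigr).
\]
Restrict this integral to \(|y|>r\). Then \eqref{eq:balance},
\eqref{eq:nooverlap} and \(\eps=0\) give
\[
a\,\E w_r(X)+\theta\,\E[X\cdot\nabla w_r(X)]
\ge\E[w_r(X+X');|X'|>r],
\]
where \(X'\) is an independent copy of \(X\). Let \(r\to0\). The gradient
term tends to zero by bounded convergence. By rotation invariance, the law
of \(X'\) has no atom outside the origin, so the right side tends to
\(\Pp(X'\ne0)\). Thus \(a\Pp(X\ne0)\ge\Pp(X\ne0)\). As \(V>0\), this forces
\(a=1\), contrary to Lemma~\ref{lem:exponents}.
\end{proof}

\begin{lemma}[Durations]\label{lem:durations}
Along a further subsequence, \(\rho_n\to\rho:=1+b-a\) and
\(\kappa_n(z)\to0\), the moments \(\nu_n(z^p)\) are bounded for every
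\(p\ge1\), and
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\nu_n\bigl(z\1_{\{|f|\le\delta\}}\bigr)=0 .
\]
\end{lemma}

\begin{proof}
Equation \eqref{eq:balance} for \(\varphi=z\) gives
\begin{equation}\label{eq:zmean}
(a_n-b_n+\rho_n)\rho_n+\kappa_n(z)\le\rho_n+o(1).
\end{equation}
Hence \(\rho_n\) is bounded. We may assume that it converges to some
\(\rho\), and that the law of \(|f|\) under \(z\nu_n/\rho_n\) converges to
a probability measure \(\pi\) on \([0,\infty]\). Since \(z\le n\),
\begin{equation}\label{eq:ztrunc}
\nu_n(|f|z)/n\le\bigl(\nu_n(|f|^2)\,\rho_n/n\bigr)^{1/2}\longrightarrow0 .
\end{equation}

Let \(\beta\) be smooth and nondecreasing, equal to \(0\) on \([0,1]\) and
to \(1\) on \([2,\infty)\). Put \(\beta_\delta:=\beta(\cdot/\delta)\) and
\(\varphi:=z\beta_\delta(|f|)\). A graft does not decrease \(|f|\), and it
adds \(z'(1-z/n)\) to \(z\). Therefore
\[
Q_n(\nu_n)(\varphi)\ge\rho_n\bigl(\E\beta_\delta(U_n)-\nu_n(|f|z)/n\bigr).
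\]
Also \(\kappa_n(\varphi)=0\) for large \(n\). Dividing \eqref{eq:balance}
by \(\rho_n\) and taking the limit, we get
\[
(a-b+\rho)\,\pi(\beta_\delta)+b\,\pi\bigl(u\beta_\delta'(u)\bigr)
\ge\E\beta_\delta(U).
\]
Let \(\delta\to0\). By Lemma~\ref{lem:macro},
\((a-b+\rho)\,\pi((0,\infty])\ge1\). In particular \(\rho\ge1+b-a\ge1\),
and then \eqref{eq:zmean} gives \(a-b+\rho\le1\). It follows that
\(\rho=1+b-a\), \(\pi(\{0\})=0\) and \(\kappa_n(z)\to0\).

For an integer \(p\ge2\), equation \eqref{eq:balance} for \(z^p\) yields
\[
\bigl((p-1)\rho-o(1)\bigr)\nu_n(z^p)
\le\sum_{i=1}^{p-1}\binom pi\nu_n(|f|z^i)\,\nu_n(z^{p-i})+o(1).
\]
By H\"older's inequality and Lemma~\ref{lem:moments},
\(\nu_n(|f|z^i)\le C\nu_n(z^p)^{i/p}\). Induction on \(p\) bounds all the
moments.
\end{proof}

\section{The limiting profile}\label{sec:limit}

\begin{proposition}[Relaxed self-similar solution]\label{prop:limit}
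There is an \(O(d)\)-invariant measure \(\nu\) on \(\cX\), with
\(\nu(|f|)=1\), \(\nu(z)=\rho\), and
\(\nu(|f|^p+z^p+\langle f,|x|^p\rangle)<\infty\) for all \(p\ge1\), such
that
\begin{equation}\label{eq:profile}
(a-b)\nu(\varphi)+\nu\bigl(\theta\cD\varphi+\rho z\partial_z\varphi\bigr)
=Q(\nu)(\varphi)
\end{equation}
for every cylinder function. The measures
\(\nu_t:=e^{(a-b)s}(S_s)_*\nu\), where \(e^{-as}=a|t|\), solve
\eqref{eq:hierarchy} for every test function. Moreover, for every test
function,
\begin{equation}\label{eq:duhamel}
\nu(\varphi)=\int_0^\infty e^{(b-a)s}\,Q(\nu)(\varphi\circ S_{-s})\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Put \(N(\omega):=|f|+z+\langle f,|x|^2\rangle\). The sets
\(\{|f|\ge\delta,\ N\le M\}\) are compact in \(\cX\). By the
Cauchy--Schwarz and Markov inequalities,
\[
\bar\nu_n(N>M)\le\nu_n\bigl((|f|+z)^2\bigr)^{1/2}\nu_n(N>M)^{1/2}
\le CM^{-1/2}.
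\]
Lemmas~\ref{lem:macro} and~\ref{lem:durations} control
\(\bar\nu_n(|f|\le\delta)\). Thus \((\bar\nu_n)\) is tight. Write a
subsequential limit as \(\bar\nu=(|f|+z)\nu\). The functions \(|f|\) and
\(z\), divided by \(|f|+z\), are bounded and continuous, which gives the
two normalizations. The moments are finite by lower semicontinuity.

Let \(\varphi\) be a cylinder function. The functions \(\varphi\),
\(\cD\varphi\) and \(z\partial_z\varphi\), divided by \(|f|+z\), are also
bounded and continuous. So the left side of \eqref{eq:balance} converges.
On the right side, \(\eps_n\to0\) and
\(|\kappa_n(\varphi)|\le C(\eps_n+\kappa_n(z))\to0\). The two truncations
in \(Q_n\) have a vanishing effect, by the bounds in
\eqref{eq:truncation} and \eqref{eq:ztrunc}. Lemma~\ref{lem:continuity}
now gives \eqref{eq:profile}.

Cylinder functions are stable under composition with \(S_s\). Hence
\eqref{eq:profile} gives
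\[
\frac d{ds}\nu_t(\varphi)=e^{(a-b)s}Q(\nu)(\varphi\circ S_s).
\]
A change of variables in the \(x\)-integral gives
\[
Q(\nu_t)(\varphi)=e^{(2a-b)s}Q(\nu)(\varphi\circ S_s).
\]
As \(dt/ds=e^{-as}\), equation \eqref{eq:hierarchy} holds for cylinder
functions.

To reach a general test function \(\varphi\), choose finitely many nonzero
\(w_i\ge0\) in \(C_c^\infty\), with supports of diameter at most \(1/M\),
whose sum is at most \(1\) and equals \(1\) on \(B_M\). The map
\[
P_Mf:=\sum_i\frac{\langle f,w_i\rangle}{\int w_i}\,w_i
\]
preserves \(\cF\), and \(P_Mf\to f\) in \(L^1\). The function
\(\varphi(P_Mf,z)\) is \(\ell^1\)-Lipschitz in the variables
\(\langle f,w_i\rangle\) and \(z\), with the Lipschitz constant of
\(\varphi\). Extend it, mollify it in these variables, and subtract its
value at zero. Since
\(\sum_i|\langle f-g,w_i\rangle|\le\|f-g\|_1\), we obtain cylinder
functions which converge pointwise to \(\varphi\) with bounded Lipschitz
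constants. Dominated convergence extends the integrated equation to
\(\varphi\).

Finally, \(\nu_t(|f|+z)=e^{as}+\rho e^s\to0\) as \(s\to-\infty\).
Integrating from \(s=-\infty\) to \(s=0\) gives \eqref{eq:duhamel}.
\end{proof}

\section{Compact avalanches}\label{sec:solid}

\begin{proposition}[The profile is carried by sets]\label{prop:solid}
For \(\nu\)-almost every \((f,z)\), the function \(f\) is an indicator.
\end{proposition}

\begin{proof}
There is nothing to prove for \(d=1\), so let \(d\ge2\). Put
\[
\mu(y):=\nu(f(y)),\qquad \zeta(y):=\nu\bigl(f(y)(1-f(y))\bigr)\le\mu(y).
\]
We must show that \(\zeta=0\). For \(u\ge0\), define
\[
\cR u(y):=\int_0^\infty e^{(b-a)s}u(e^{\theta s}y)\,ds,\qquad
\cL u(y):=\int\nu\bigl(f(x)(1-f(y))\bigr)\,u(y-x)\,dx,
\]
and \(\cK:=\cR\cL\). Note that \(\cL u\le\mu*u\). Equation
\eqref{eq:duhamel} for \(\langle f,w\rangle\), with \(w\) bounded, says
that \(\mu=\cK\mu\).

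If \(f,g\in[0,1]\) and \(\tilde f=f+(1-f)g\), then
\[
\tilde f(1-\tilde f)-f(1-f)=(1-f)^2g(1-g)-f(1-f)g .
\]
Apply \eqref{eq:duhamel} to the test function \(\int wf(1-f)\), and use
\((1-f)^2\le1-f\). We obtain
\begin{equation}\label{eq:subsolution}
\zeta+\ell\le\cK\zeta,\qquad
\ell:=\cR\ell_0,\qquad
\ell_0(y):=\nu\bigl(f(y)(1-f(y))\,(f*\mu)(y)\bigr).
\end{equation}
Applying powers of \(\cK\) and summing gives, for every \(N\),
\begin{equation}\label{eq:green}
\sum_{i<N}\cK^i\ell\le\cK^N\zeta\le\cK^N\mu=\mu .
\end{equation}

We claim that \(\ell>0\) almost everywhere on \(Z:=\{\zeta>0\}\). The
function \(\cL\mu\) is radial and nonzero, so \(\mu=\cR\cL\mu\) is positive
almost everywhere on a ball about the origin. Hence \(f*\mu>0\) at almost
every point where \(f>0\), and \(\ell_0>0\) almost everywhere on \(Z\).
The claim follows from the Lebesgue density theorem along rays.

Choose \(p\) with \(a+p\theta\ge16\), and let
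\(\|u\|:=\int(1+|y|^p)|u(y)|\,dy\). Then \(\|\mu\|<\infty\) and, for
\(u\ge0\),
\begin{equation}\label{eq:resolvent}
\|\cR u\|=\int u(y)\Bigl(\frac1a+\frac{|y|^p}{a+p\theta}\Bigr)dy
\le\int u(y)\Bigl(4+\frac{|y|^p}{16}\Bigr)dy .
\end{equation}
We next find a constant \(C\) such that every \(u\ge0\) of finite norm
satisfies
\begin{equation}\label{eq:doeblin}
\1_Z\cK u\le C\|u\|\,\ell+u',
\qquad\text{for some }u'\ge0\text{ with }\|u'\|\le\tfrac12\|u\| .
\end{equation}
Take \(r\) so large that \(r^p\ge32\) and
\(\int|y+x|^p\mu(x)\,dx\le2|y|^p\) whenever \(|y|>r\). By
\eqref{eq:resolvent},
\[
\|\cR(\mu*(u\1_{B_r^c}))\|\le\tfrac14\|u\| .
\]
Write \(\mu=\mu_1+\mu_2\), where \(\mu_1:=\min\{\mu,M\}\1_{B_M}\). For
large \(M\),
\[
\|\cR(\mu_2*u)\|\le4\cdot2^p\|\mu_2\|\|u\|\le\tfrac18\|u\| .
\]
The remaining term satisfies
\[
\1_Z\cR(\mu_1*(u\1_{B_r}))\le\|u\|\,q,\qquad
q:=M\1_Z\cR\1_{B_{M+r}} .
\]
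The function \(q\) has finite norm and does not depend on \(u\). As
\(\ell>0\) on \(Z\), dominated convergence gives a \(C\) with
\(\|(q-C\ell)_+\|\le1/8\). Adding the three terms proves
\eqref{eq:doeblin}.

By \eqref{eq:subsolution}, \(\zeta\le\1_Z\cK\zeta\). Iterating this
inequality and applying \eqref{eq:doeblin} to the successive remainders,
we get
\[
\|\zeta\|\le C\|\zeta\|\sum_{i<N}2^{-i}\|\cK^{N-1-i}\ell\|
+2^{-N}\|\zeta\| .
\]
By \eqref{eq:green}, \(\|\cK^i\ell\|\to0\). The right side therefore tends
to zero as \(N\to\infty\), and \(\zeta=0\).
\end{proof}

\section{From the profile to the power laws}\label{sec:power}

Approximate \(|f|\) by \(\langle f,w(\cdot/M)\rangle\), with \(w=1\) near
the origin. By dominated convergence, \eqref{eq:profile} extends to
\(\varphi_\lambda\) and to \(1-e^{-\lambda z}\). Truncating \(|f|\) and
using \(\nu(|f|^2)<\infty\), it also extends to \(|f|e^{-\lambda z}\).

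\begin{lemma}[Volume transform]\label{lem:voltransform}
We have \(b>a\). As \(\lambda\to\infty\),
\[
\psi(\lambda):=\nu\bigl(1-e^{-\lambda|f|}\bigr)\sim C_1\lambda^{1-a/b}
\qquad\text{for some }C_1\in(0,\infty).
\]
\end{lemma}

\begin{proof}
Define \(m,\hat m,J\) from \(\nu\) as in Section~\ref{sec:estimates}. Then
\(\psi=\lambda m\), \(\psi'=\hat m>0\), and \(m(\lambda)\to0\) as
\(\lambda\to\infty\). Equation \eqref{eq:profile} gives
\[
(a-b)m+b\hat m=J,\qquad0\le J\le m\hat m .
\]
If \(b=a\), it follows that \(m\ge b\) everywhere, which is false. So
\(b>a\) by Lemma~\ref{lem:exponents}. Next,
\[
\frac{\lambda\psi'}\psi=1-\frac ab+\frac J{bm},\qquad
0\le\frac J{bm}\le\frac mb .
\]
Hence \(\lambda m'/m\to-a/b\), so that \(m\) decays at least like a power
and \(\int_1^\infty m\,d\lambda/\lambda<\infty\). Integrating the last
identity against \(d\lambda/\lambda\) proves the claim.
\end{proof}

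\begin{lemma}[Duration transform]\label{lem:durtransform}
We have \(z>0\) \(\nu\)-almost everywhere. As \(\lambda\to\infty\),
\[
L(\lambda):=\nu\bigl(1-e^{-\lambda z}\bigr)\sim C_2\lambda^{(b-a)/\rho}
\qquad\text{for some }C_2\in(0,\infty).
\]
\end{lemma}

\begin{proof}
Put \(R(\lambda):=\nu(|f|e^{-\lambda z})\). Since \(\nu(z)>0\), we have
\(L>0\). Equation \eqref{eq:profile} for \(1-e^{-\lambda z}\) reads
\begin{equation}\label{eq:L}
\rho\lambda L'=(b-a+R)L ,
\end{equation}
so \(L(\lambda)\to\infty\). A graft adds at most \(|g|\) to the volume.
Hence the equation for \(|f|e^{-\lambda z}\) gives
\begin{equation}\label{eq:R}
aR+\rho\lambda R'\le R^2-L\,\nu\bigl(|f|^2e^{-\lambda z}\bigr).
\end{equation}
Here \(0\le R\le1\) and \(|\lambda R'|\le1\). Letting
\(\lambda\to\infty\) in \eqref{eq:R} therefore shows that
\(\nu(z=0)=0\), and so \(R\to0\). For large \(\lambda\), \eqref{eq:R} then
gives \(\rho\lambda R'\le-aR/2\). Thus
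\(\int_1^\infty R\,d\lambda/\lambda<\infty\), and we conclude by
integrating \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:limit} provides \(\nu\), its moments and the
solution \eqref{eq:selfsimilar}. By Proposition~\ref{prop:solid}, \(\nu\)
is carried by sets of finite positive volume. Every Lipschitz function of
\((A,z)\) extends to a Lipschitz function on \(\cF\times[0,\infty)\), so
the equation holds in the stated sense. Lemmas~\ref{lem:dichotomy}
and~\ref{lem:exponents} give \(1/4\le a<1\), and
Lemmas~\ref{lem:voltransform} and~\ref{lem:durtransform} give \(b>a\) and
\(z>0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
We use Karamata's Tauberian theorem in its monotone form
\cite[Section~1.7]{BGT}. If \(H\ge0\) is nonincreasing, \(0<c<1\), and
\(\int_0^\infty e^{-\lambda v}H(v)\,dv\sim C\lambda^{-c}\) as
\(\lambda\to\infty\), then \(H(v)\sim Cv^{c-1}/\Gamma(c)\) as
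\(v\downarrow0\).

The Laplace transforms of \(\nu(|A|>v)\) and \(\nu(z>v)\) are
\(\psi(\lambda)/\lambda\) and \(L(\lambda)/\lambda\). Since
\(1-(b-a)/\rho=1/\rho=2-\tau\), Lemmas~\ref{lem:voltransform}
and~\ref{lem:durtransform} give, as \(v\downarrow0\),
\[
\nu(|A|>v)\sim\frac{C_1v^{a/b-1}}{\Gamma(a/b)},\qquad
\nu(z>v)\sim\frac{C_2v^{1-\tau}}{\Gamma(2-\tau)} .
\]
Both tails decay faster than every power at infinity, because all moments
are finite. By \eqref{eq:selfsimilar},
\[
\nu_t(z>v)=v^{1-\tau}\,u^{\tau-1}\nu(z>u),\qquad
u=ve^{-\rho s}=v(a|t|)^{1/\sigma}.
\]
Similarly, \(\nu_t(|A|>v)=v^{a/b-1}u^{1-a/b}\nu(|A|>u)\) with
\(u=v(a|t|)^{b/a}\). These are the asserted scaling forms. The bounds on
\(\gamma\) are those of Lemmas~\ref{lem:dichotomy}
and~\ref{lem:exponents}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} P. Bak and K. Sneppen, \emph{Punctuated equilibrium and
criticality in a simple model of evolution}, Phys. Rev. Lett. \textbf{71}
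(1993), 4083--4086.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular
Variation}, Cambridge University Press, 1987.

\bibitem{dB} J. de Boer, B. Derrida, H. Flyvbjerg, A. D. Jackson and
T. Wettig, \emph{Simple model of self-organized biological evolution},
Phys. Rev. Lett. \textbf{73} (1994), 906.

\bibitem{BP} S. Boettcher and M. Paczuski, \emph{\(d_c=4\) is the upper
critical dimension for the Bak--Sneppen model}, arXiv:cond-mat/9911273.

\bibitem{BNV} M. Bonacini, B. Niethammer and J. J. L. Vel\'azquez,
\emph{Self-similar gelling solutions for the coagulation equation with
diagonal kernel}, arXiv:1711.02966.

\bibitem{DMV} P. De Los Rios, M. Marsili and M. Vendruscolo, \emph{On the
high-dimensional Bak--Sneppen model}, arXiv:cond-mat/9802069.

\bibitem{EMR} M. Escobedo, S. Mischler and M. Rodriguez Ricard, \emph{On
self-similarity and stationary problem for fragmentation and coagulation
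models}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005),
99--125.

\bibitem{FKMP} P. A. Ferrari, H. Kesten, S. Mart\'inez and P. Picco,
\emph{Existence of quasi-stationary distributions. A renewal dynamical
approach}, Ann. Probab. \textbf{23} (1995), 501--521.

\bibitem{FL} N. Fournier and Ph. Lauren\c{c}ot, \emph{Existence of
self-similar solutions to Smoluchowski's coagulation equation}, Comm.
Math. Phys. \textbf{256} (2005), 589--609.

\bibitem{H} O. H\'enard, \emph{Avalanche sharpness and the stationary
state of the Bak--Sneppen model on \(\Z^d\)}, arXiv:2611.21862.

\bibitem{H1} O. H\'enard, \emph{Critical avalanche tails in the
one-dimensional anisotropic Bak--Sneppen model}, arXiv:2608.10992.

\bibitem{Marsili} M. Marsili, \emph{Renormalization group approach to the
self-organization of a simple model of biological evolution}, Europhys.
Lett. \textbf{28} (1994), 385.

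\bibitem{MDM} M. Marsili, P. De Los Rios and S. Maslov, \emph{Expansion
around the mean-field solution of the Bak--Sneppen model},
arXiv:cond-mat/9710152.

\bibitem{Maslov} S. Maslov, \emph{Infinite hierarchy of exact equations in
the Bak--Sneppen model}, arXiv:adap-org/9601003; Phys. Rev. Lett.
\textbf{77} (1996), 1182.

\bibitem{MDMZ} S. Maslov, P. De Los Rios, M. Marsili and Y.-C. Zhang,
\emph{Critical exponents of the anisotropic Bak--Sneppen model},
arXiv:cond-mat/9803068.

\bibitem{MZ} R. Meester and D. Znamenski, \emph{Critical thresholds and
the limit distribution in the Bak--Sneppen model}, Comm. Math. Phys.
\textbf{246} (2004), 63--86.

\bibitem{MP} G. Menon and R. L. Pego, \emph{Approach to self-similarity in
Smoluchowski's coagulation equations}, Comm. Pure Appl. Math. \textbf{57}
(2004), 1197--1232.

\bibitem{PMB} M. Paczuski, S. Maslov and P. Bak, \emph{Avalanche dynamics
in evolution, growth, and depinning models}, Phys. Rev. E \textbf{53}
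(1996), 414.

\end{thebibliography}

\end{document}
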